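\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\MU}{\vec\mu}
\newcommand{\PHI}{\vec\Phi}
\newcommand{\vN}{\vec N}
\newcommand{\vR}{\vec R}
\newcommand{\vU}{\vec U}
\newcommand{\vs}{\vec s}
\newcommand{\vd}{\vec d}
\newcommand{\App}{\mathbb A_{\mathrm{p.p.}}}
\newcommand{\pic}{\pi_{d,\mathrm c}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pr}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm e}
\newcommand{\supp}{\mathrm{supp}}

\title{Random $2$-SAT: The atoms of the limiting marginal distribution
from one step of the recursion}
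\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller, Neininger and Zhu proved that, throughout the satisfiable phase of
random $2$-SAT, the atoms of the limiting distribution of the variable
marginals are exactly the rationals in $(0,1)$. They also showed that this
distribution is discrete when the average degree is at most $1$, and has a
continuous part of full support otherwise. We give a short proof of the whole
theorem that uses only the fixed point equation of the distribution. It
involves no random tree, no iteration of the equation and no contraction
estimate.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Among random constraint satisfaction problems, random $2$-SAT is one of the few
whose satisfiable phase is understood in detail. Its threshold was located by
Chv\'atal and Reed \cite{CR} and by Goerdt \cite{Goerdt}. The exponential
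growth rate of the number of solutions was predicted by Monasson and Zecchina
\cite{MZ} and established by Achlioptas et al.\ \cite{2sat}. The answer is
expressed through a probability measure $\pi_d$, where $d$ is the average
number of clauses per variable. This measure records how the probability of
being `true' in a random solution varies from one variable to another.

The measure $\pi_d$ is given implicitly, as the solution of a stochastic fixed
point equation. It was observed in \cite{2sat} that it lives on a countable set
when $d<1$. M\"uller, Neininger and Zhu \cite{MNZ} then determined its atoms and
the support of its continuous part for every $d$ below the threshold. Their
theorem has a counterpart for the limiting spectrum of sparse
Erd\H{o}s--R\'enyi graphs. There the atoms are the totally real algebraic
integers, by a theorem of Salez \cite{Salez}, and a continuous part is present
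exactly when the average degree exceeds $1$, by a theorem of Bordenave, Sen and
Vir\'ag \cite{BSV}.

The proof in \cite{MNZ}, which is the only one we know of, realises $\pi_d$ as
the law of an almost sure limit on a multi-type Galton--Watson tree, and then
treats extinction and survival separately. The aim of this note is to show that
the theorem can be read off from the fixed point equation itself.

\subsection{Main result}
Let $\PHI$ be a formula on $n$ Boolean variables with $\Po(dn/2)$ clauses, each
chosen independently and uniformly among the $4\binom n2$ disjunctions of two
literals on distinct variables. For $d<2$ it is satisfiable with high
probability \cite{CR,Goerdt}. In that case, the \emph{marginal} of a variable
is the fraction of solutions that set it to `true', and $\pi_{\PHI}$ denotes
the empirical distribution of the $n$ marginals. The following result
introduces $\pi_d$. It is the only result on $2$-SAT that our proof uses, and it
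is also a starting point of \cite{MNZ}.

\begin{proposition}[{\cite[Theorem 1.1, equation (1.3), Corollary 1.3 and
Proposition 2.1]{2sat}}]\label{prop:pi}
Let $d\in(0,2)$. As $n\to\infty$, the measure $\pi_{\PHI}$ converges weakly in
probability to a probability measure $\pi_d$ with $\pi_d((0,1))=1$. If
$\vd^-,\vd^+\sim\Po(d/2)$ and $\MU_1,\MU_2,\ldots\sim\pi_d$ are independent,
then
\begin{align}\label{eq:fix}
\frac{\prod_{i=1}^{\vd^-}\MU_i}
{\prod_{i=1}^{\vd^-}\MU_i+\prod_{i=1}^{\vd^+}\MU_{i+\vd^-}}\ \sim\ \pi_d .
\end{align}
\end{proposition}

Write $\App=\{x:\pi_d(\{x\})>0\}$ for the set of atoms, a countable subset of
$(0,1)$. The continuous part $\pic$ is the restriction of $\pi_d$ to the
complement of $\App$. Its support $\supp(\pic)$ consists of the points of
$[0,1]$ all of whose neighbourhoods have positive $\pic$-measure. We prove the
following.

\begin{theorem}[{\cite[Theorem 1.3]{MNZ}}]\label{thm:main}
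Let $d\in(0,2)$. Then
\[
\App=\QQ\cap(0,1).
\]
If $d\le1$, then $\pi_d$ is discrete. If $d>1$, then $\pic\neq0$ and
$\supp(\pic)=[0,1]$.
\end{theorem}

\subsection{Proof strategy}
Let $\zeta$ be the largest solution in $[0,1]$ of $t=1-\eul^{-dt}$, so that
$\zeta>0$ if and only if $d>1$. Theorem~\ref{thm:main} is the combination of
two propositions.

\begin{proposition}\label{prop:rational}
For $d\in(0,2)$, every rational number in $(0,1)$ is an atom of $\pi_d$.
\end{proposition}

\begin{proposition}\label{prop:continuous}
For $d\in(0,2)$, all atoms of $\pi_d$ are rational, and $\pic$ has total mass
$\zeta$. If $d>1$, then $\supp(\pic)=[0,1]$.
\end{proposition}

For Proposition~\ref{prop:rational}, we observe that the multiplicative group
generated by the atoms is closed under $g\mapsto g+1$. This replaces the nested
induction over finite tree formulas in \cite[Section 4]{MNZ}. The idea of
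identifying the values of a tree recursion through their algebraic closure
properties also appears in \cite{Salez}.

For Proposition~\ref{prop:continuous}, we compare two masses. The mass $t$ of
the irrationals satisfies $t\le1-\eul^{-dt}$, and so is at most $\zeta$. The
mass $t$ that remains when every atom is cut down to size at most $\eps$
satisfies the opposite inequality, and so is at least $\zeta$. Letting
$\eps\downarrow0$ gives the mass of $\pic$ and excludes irrational atoms at the
same time. This capping of the atoms is the main new step. It makes the almost
sure construction of \cite[Section 3]{MNZ} and the conditioning on survival
unnecessary.

Two ideas are taken from \cite{MNZ}. The first is to bound a point probability
by freezing all inputs but one, gaining a factor $1/2$ from the sign of that
input \cite[Lemmas 5.2 and 5.3]{MNZ}. The second is to spread the continuous
part over the interval by means of a dense set of atoms
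\cite[Lemma 5.4]{MNZ}. Both are proved here in the form in which we need them.
The value $\zeta$ for the mass of $\pic$ is also implicit in \cite{MNZ}, whose
construction further identifies $\pic$ with the contribution of infinite trees.
That identification is not part of Theorem~\ref{thm:main}, and we do not
reprove it.

\section{Preliminaries}

Fix $d\in(0,2)$. Let $\vN\sim\Po(d)$, let $\MU_1,\MU_2,\ldots\sim\pi_d$, and
let $\vs_1,\vs_2,\ldots$ be uniform on $\{\pm1\}$, all independent. The numbers
of positive and of negative signs among $\vs_1,\ldots,\vs_{\vN}$ are
independent $\Po(d/2)$ variables. Dividing the numerator and the denominator in
\eqref{eq:fix} by the second product, we therefore obtain
\begin{align}\label{eq:odds}
\MU:=\frac{\vR}{1+\vR}\ \sim\ \pi_d,
\qquad\text{where}\qquad
\vR:=\prod_{i=1}^{\vN}\MU_i^{\vs_i}.
\end{align}
Empty products equal $1$. The map $r\mapsto r/(1+r)$ is a homeomorphism from
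$(0,\infty)$ to $(0,1)$, and it sends the positive rationals onto
$\QQ\cap(0,1)$.

If each index is selected with probability $t$, independently of the other
indices and of $\vN$, then the probability that some $i\le\vN$ is selected
equals
\[
f(t):=1-\eul^{-dt}.
\]

\begin{fact}\label{fact:sign}
For $t\in(0,1]$, the numbers $f(t)-t$ and $\zeta-t$ have the same sign.
\end{fact}

\begin{proof}
By strict concavity of $f$, the continuous function $f(t)/t$ is strictly
decreasing on $(0,1]$. It tends to $d$ as $t\downarrow0$ and is less than $1$
at $t=1$. If $d\le1$, it is less than $1$ throughout, and $\zeta=0$. If $d>1$,
it crosses $1$ at exactly one point, which is $\zeta$.
\end{proof}

\section{Proof of Proposition \ref{prop:rational}}

Let $G$ be the multiplicative subgroup of $(0,\infty)$ generated by $\App$. Any
$g\in G$ has the form $\prod_{i=1}^k a_i^{s_i}$ with $k\ge0$, $a_i\in\App$ and
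$s_i\in\{\pm1\}$. With positive probability, $\vN=k$ and
$(\MU_i,\vs_i)=(a_i,s_i)$ for all $i\le k$, in which case $\vR=g$. Hence, by
\eqref{eq:odds},
\begin{align}\label{eq:closure}
g\in G\quad\Longrightarrow\quad\frac{g}{1+g}\in\App\subseteq G.
\end{align}
Dividing $g$ by $g/(1+g)$, we see that $g\in G$ implies $1+g\in G$. Since
$1\in G$, the group $G$ contains all positive integers, and thus all positive
rationals. Now \eqref{eq:closure} gives $\QQ\cap(0,1)\subseteq\App$.\qed

\section{Proof of Proposition \ref{prop:continuous}}

\subsection{Two bounds on the mass}

\begin{lemma}\label{lem:upper}
We have $\pi_d((0,1)\setminus\QQ)\le\zeta$.
\end{lemma}

\begin{proof}
Let $t=\pi_d((0,1)\setminus\QQ)$. If $\MU$ is irrational, then so is one of
$\MU_1,\ldots,\MU_{\vN}$. Thus $t\le f(t)$, and Fact~\ref{fact:sign} yields
$t\le\zeta$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\pi_d((0,1)\setminus\App)\ge\zeta$.
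\end{lemma}

\begin{proof}
Write $p(x)=\pi_d(\{x\})$ and $c=\pi_d((0,1)\setminus\App)$, and fix $\eps>0$.
Let $\vU_1,\vU_2,\ldots$ be uniform on $(0,1)$, independent of each other and
of everything else. Call the index $i$ \emph{marked} if
$\vU_i\,p(\MU_i)\le\eps$. Then $i$ is always marked when $\MU_i\notin\App$, and
\begin{align}\label{eq:cap}
\pr(\MU_i=y,\ i\text{ is marked})=\min\{p(y),\eps\}
\qquad\text{for all }y\in(0,1).
\end{align}
So the indices are marked independently, each with probability
\[
t_\eps:=c+\sum_{x\in\App}\min\{p(x),\eps\}>0,
\]
and the event $\cE$ that some $i\le\vN$ is marked has probability $f(t_\eps)$.

Fix $x\in(0,1)$ and $1\le i\le k$. Condition on $\vN=k$ and on
$(\MU_j,\vs_j)_{j\neq i}$. By \eqref{eq:odds}, the equation $\MU=x$ then reads
$\MU_i^{\vs_i}=y$ for a fixed number $y>0$. Because $0<\MU_i<1$, this
determines both $\vs_i$ and $\MU_i$: it forces $(\vs_i,\MU_i)=(1,y)$ if $y<1$,
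it forces $(\vs_i,\MU_i)=(-1,1/y)$ if $y>1$, and it is impossible if $y=1$. As
$\vs_i$ is uniform and independent of $(\MU_i,\vU_i)$, \eqref{eq:cap} gives
\[
\pr(\MU=x,\ i\text{ is marked}\mid\vN=k)\le\eps/2 .
\]
Summing over $i\le k$, averaging over $k$ and using $d<2$, we get
$\pr(\MU=x,\ \cE)\le d\eps/2\le\eps$. Since $\MU\sim\pi_d$, this probability is
also at most $p(x)$. Therefore
\[
f(t_\eps)=\pr(\cE)
\le\pr(\MU\notin\App)+\sum_{x\in\App}\pr(\MU=x,\ \cE)
\le c+\sum_{x\in\App}\min\{p(x),\eps\}=t_\eps .
\]
As $t_\eps>0$, Fact~\ref{fact:sign} yields $t_\eps\ge\zeta$. Finally,
$t_\eps\to c$ as $\eps\downarrow0$ by dominated convergence, so $c\ge\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:continuous}}
Lemma~\ref{lem:lower}, Proposition~\ref{prop:rational} and
Lemma~\ref{lem:upper} give, in this order,
\[
\zeta\le\pi_d((0,1)\setminus\App)\le\pi_d((0,1)\setminus\QQ)\le\zeta .
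\]
Hence equality holds throughout. In particular, $\pic$ has total mass $\zeta$.
The two middle terms differ by $\pi_d(\App\setminus\QQ)$, so there is no
irrational atom, and $\pic$ is the restriction of $\pi_d$ to the irrationals.

Now let $d>1$, so that $\pic\ne0$, and let $I\subseteq(0,\infty)$ be a
non-empty open interval. The countably many intervals $g^{-1}I$, with $g$ a
positive rational, cover $(0,1)$, so one of them has positive $\pic$-measure.
For this $g$, the numbers $g/(1+g)$ and $1/(1+g)$ are atoms by
Proposition~\ref{prop:rational}. Thus the event
\[
\vN=3,\qquad(\vs_1,\vs_2,\vs_3)=(1,1,-1),\qquad
\MU_1\in(g^{-1}I)\setminus\QQ,\qquad
\MU_2=\frac g{1+g},\qquad\MU_3=\frac1{1+g}
\]
has positive probability. On this event, $\vR=g\MU_1$ is an irrational point of
$I$. By \eqref{eq:odds}, $\pic$ therefore gives positive mass to the image of
$I$ under $r\mapsto r/(1+r)$. Every non-empty open subinterval of $(0,1)$ is
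such an image, so $\supp(\pic)=[0,1]$.\qed

\end{document}
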